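\documentclass[12pt,reqno]{amsart}

\usepackage[margin=2.5cm]{geometry}
\usepackage{amssymb}
\usepackage{hyperref}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\kb}{\overline{k}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cY}{\mathcal{Y}}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Spec}{Spec}

\title{On the Beckmann--Black problem for supersolvable groups}
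\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The Beckmann--Black problem asks whether each finite Galois extension of a field $k$ lifts to a regular Galois extension of $k(T)$ with the same group. We study it in characteristic zero for abelian-by-supersolvable groups, which include all nilpotent and all metabelian groups. We show that the answer is positive as soon as certain pencils of torsors under semiabelian varieties have infinitely many fibres with a rational point. We verify this condition for the field of meromorphic functions on any open Riemann surface, a field which need not be ample. Over $\QQ$ the problem stays open. However, one counter-example among these groups, or one $p$-group without a regular realization, would yield a simply connected variety, special in the sense of Campana, whose set of rational points is neither empty nor Zariski dense.
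\end{abstract}

\maketitle

\section{Introduction} \label{sec:intro}

By the work of Scholz, Reichardt, and Shafarevich, all finite solvable groups are Galois groups over $\QQ$. Their local behaviour can even be prescribed away from finitely many primes, as shown by Harpaz and Wittenberg \cite{HW20} for supersolvable groups and by Demeio \cite{Dem26} in general. Much less is known about the regular inverse Galois problem over a field $k$, which asks for a Galois extension $E/k(T)$ with given group that is {\it $k$-regular}, i.e., fulfills $E \cap \kb = k$. Over $\QQ$, it is solved for semiabelian groups (see \cite[Chapter IV, \S2]{MM18}), but is open for general $p$-groups. The Scholz--Reichardt method (see \cite[Chapter 2]{Ser92}) relies on the Chebotarev density theorem, for which no substitute is available over $\QQ(T)$.

The Beckmann--Black problem asks for more: a given Galois extension $F/k$ of group $G$ should be a specialization of a $k$-regular Galois extension of $k(T)$ of group $G$. Over $\QQ$, this is known for some families of groups, among them abelian and symmetric groups (Beckmann \cite{Bec94}), certain dihedral groups (Black \cite{Bla98}), and alternating groups and ${\rm PSL}_2(\mathbb{F}_7)$ (Mestre \cite{Mes90, Mes04}). It is known for all groups if $k$ is ample\footnote{A field $k$ is {\it ample} if every smooth $k$-curve with a $k$-point has infinitely many. Equivalently, $k$ is existentially closed in $k((s))$; see \cite{Pop96}.} (Colliot-Th\'el\`ene \cite{CT00}, Moret-Bailly \cite{MB01}). A positive answer over all fields would solve the regular inverse Galois problem (D\`ebes \cite{Deb99}). Legrand \cite{Leg21} obtains a variant for arbitrary $k$ and $G$, in which ${\rm Gal}(F/k)$ may be any subgroup of $G$, but $G$ is only the automorphism group of an extension $E/k(T)$ that need not be normal. Finally, Koenigsmann \cite{Koe04} and Ye \cite{Ye26} solve the regular inverse Galois problem over some fields without ample subfields, which are built by adjoining generic points of varieties.

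\subsection{Galois extensions with specified specializations} \label{ssec:intro_1}

In this paper we keep the normality of $E/k(T)$ and look for the arithmetic input needed to run the Scholz--Reichardt method over $k(T)$. It turns out that a small fragment of ampleness, which only involves commutative algebraic groups, is enough.

Recall that a {\it semiabelian variety} is an extension of an abelian variety by a torus. If $Y$ is a variety over $k(s)$, its fibre $Y_{s_0}$ is well defined for all but finitely many $s_0 \in k$. We call a field $k$ of characteristic zero {\it torsor-ample} if the following holds:

\vspace{1.5mm}

\noindent
{\it for every torsor $Y$ under a semiabelian variety over $k(s)$ with $Y(k((s))) \neq \emptyset$ and $Y(\kb(s)) \neq \emptyset$, there are infinitely many $s_0 \in k$ with $Y_{s_0}(k) \neq \emptyset$.}

\vspace{1.5mm}

\noindent
Ampleness is the same requirement for all $k(s)$-varieties $Y$ with $Y(k((s))) \neq \emptyset$.

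We say that a normal subgroup $N$ of a finite group $G$ is {\it almost supersolvable in $G$} if there is a chain
\begin{equation} \label{eq:chain}
N = N_0 \supset N_1 \supset \cdots \supset N_r \qquad (r \geq 0)
\end{equation}
of normal subgroups of $G$ such that each $N_i/N_{i+1}$ has prime order and $N_r$ is abelian. For $N=G$, this means that $G$ is {\it abelian-by-supersolvable}. Nilpotent, supersolvable, and metabelian groups are all of this kind.

\begin{theorem} \label{thm:1}
Let $k$ be a torsor-ample field and $G$ a finite group.

\vspace{0.5mm}

\noindent
{\rm (1)} Assume $G$ is abelian-by-supersolvable, and let $F/k$ be a Galois extension whose group is a subgroup of $G$. Then there is a $k$-regular Galois extension $E/k(T)$ of group $G$ which is unramified at $0$ and whose specialization at $0$ is $F/k$.

\vspace{0.5mm}

\noindent
{\rm (2)} Assume $G = N \rtimes \Gal(L/k)$, where $L/k$ is finite Galois and $N$ is almost supersolvable in $G$. Then there is a Galois extension $E/k(T)$ of group $G$ such that $E \cap \kb = L$ and such that restriction to $L$ is the projection $G \rightarrow \Gal(L/k)$.
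\end{theorem}

Part (1) is \cite[Theorem 1.1(1)]{Leg21} with $E/k(T)$ normal. Part (2) is the conjecture of D\`ebes and Deschamps \cite{DD97} on split embedding problems, for these fields and kernels. We derive both from a local--global principle: an embedding problem over $k(T)$ with almost supersolvable kernel, which is solvable at every point of $\PP^1_k$, becomes solvable after a substitution $T \mapsto \varphi(T)$, and finitely many local solutions can be prescribed (Theorem \ref{thm:lg}).

Two ideas in the proof are borrowed. As in the work of Scholz and Reichardt, we climb the chain \eqref{eq:chain} and allow new ramification only at points which split completely in the extension already built. As in the work of Koll\'ar \cite{Kol99} and Colliot-Th\'el\`ene \cite{CT00} over ample fields, we let a rational curve degenerate to a comb with conjugate teeth. The new point is that, along a suitable pencil of substitutions, the whole obstruction to one Scholz--Reichardt step is a torsor under an algebraic group, and one component of this torsor is as in the definition above.

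\subsection{Application to meromorphic functions and to number fields} \label{ssec:intro_2}

By a {\it semiabelian pencil} over $k$, we mean a smooth projective geometrically integral $k$-variety which is birational, over $\kb$, to a semiabelian scheme over an open subset of the line. Such varieties are special in the sense of Campana \cite{Cam04}. This is the class opposite to varieties of general type, and the one on which rational points are conjectured in {\it loc.\ cit.} to be potentially dense.

\begin{theorem} \label{thm:2}
The following fields are torsor-ample:

\vspace{0.5mm}

\noindent
{\rm (1)} the field of meromorphic functions on a connected non-compact Riemann surface,

\vspace{0.5mm}

\noindent
{\rm (2)} any field $k$ of characteristic zero such that, for every geometrically simply connected semiabelian pencil $X$ over $k$, the set $X(k)$ is empty or Zariski dense.
\end{theorem}

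Thus the conclusions of Theorem \ref{thm:1} hold unconditionally over the field of meromorphic functions on $\CC$. This field is not ample (Remark \ref{rk:picard}), so \cite{CT00, MB01, Pop96} do not apply to it. Over number fields, we get the following alternative.

\begin{corollary} \label{cor}
Let $k$ be a number field. At least one of the following holds.

\vspace{0.5mm}

\noindent
{\rm (a)} Every finite abelian-by-supersolvable group, in particular every $p$-group, is the group of a $k$-regular Galois extension of $k(T)$, and the Beckmann--Black problem over $k$ has a positive answer for all these groups.

\vspace{0.5mm}

\noindent
{\rm (b)} There is a geometrically simply connected semiabelian pencil $X$ over $k$ such that $X(k)$ is non-empty and not Zariski dense. Moreover, $X(k)$ is not dense in the Brauer--Manin set of $X$.
\end{corollary}

So (a) holds if the Brauer--Manin obstruction controls weak approximation on simply connected special varieties. This is an analogue, for the regular problem, of the classical deduction of the inverse Galois problem from Colliot-Th\'el\`ene's conjecture on unirational varieties (see \cite[\S3.5]{Ser92}).

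We stress that we do not prove (a) for any number field, and that we do not claim (b) to be unlikely. Ruling out (b) requires many jumps of Mordell--Weil ranks in families, and heuristics such as those of Mazur and Rubin \cite{MR23} point the other way. The same tension is known for Kummer varieties; see \cite{HP15, SZ17}. What the corollary does show is that a counter-example among these groups cannot be explained by varieties of general type alone: it forces a failure of density on a simply connected special variety.

\section{Preliminaries on lifts of torsors and cycle classes} \label{sec:prelim}

Throughout, $k$ is a field of characteristic zero and $\PP^1 = \PP^1_k$. Cohomology is \'etale, except in \S\ref{ssec:mero}; we use the standard results of \cite{Mil80} freely. We regard an \'etale sheaf on $\PP^1$ as a sheaf on all $\PP^1$-schemes, by pullback. For a closed point $P$ of a smooth curve, $K_P$ is the fraction field of the henselization of the local ring at $P$.

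In this section, $S$ is a non-empty finite set of closed points of $\PP^1$, and $j : U \rightarrow \PP^1$ is the inclusion of its complement.

\subsection{Lifts of torsors} \label{ssec:prelim_1}

Let $G \rightarrow Q$ be an epimorphism of finite groups with kernel $N$. A {\it lift} of a $Q$-torsor $\cT$ is a $G$-torsor $\cT'$ together with an isomorphism $\cT'/N \cong \cT$.

Suppose we are given a $Q$-torsor $\cT$ over $U$ and, for each $P \in S$, a lift $\lambda_P$ of $\cT$ over $K_P$. Let $\varphi : \PP^1 \rightarrow \PP^1$ be non-constant. We say that a lift of $\varphi^* \cT$ {\it agrees with $(\lambda_P)$} if, for each $P \in S$ and each $P' \in \varphi^{-1}(P)$, it is isomorphic over $K_{P'}$ to the pullback of $\lambda_P$.

\begin{lemma} \label{lem:obs}
Assume $N$ is abelian. Let $\cM$ be the twist of $N$ by $\cT$, a locally constant sheaf on $U$, and set $\cF = j_! \cM$. There is a class $\omega \in H^2(\PP^1, \cF)$ with the following property. If $\varphi : \PP^1 \rightarrow \PP^1$ is non-constant, if $Z \subset \varphi^{-1}(U)$ is a finite set of closed points, and if $\varphi^* \omega$ vanishes on $\PP^1 \setminus Z$, then $\varphi^* \cT$ has a lift over $\varphi^{-1}(U) \setminus Z$ which agrees with $(\lambda_P)$.
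\end{lemma}

\begin{proof}
To an \'etale morphism $W \rightarrow \PP^1$, attach the following groupoid. An object is a lift $\cT'$ of $\cT$ over $W \times_{\PP^1} U$, together with an isomorphism of lifts $\cT' \cong \lambda_P$ over $K_w$ for each $P \in S$ and each $w \in W$ above $P$. These groupoids form a stack. Lifts over $K_w$, and isomorphisms between them, spread out to a punctured \'etale neighbourhood of $w$. Hence objects exist locally and any two are locally isomorphic, i.e., the stack is a gerbe. An automorphism of an object is a section of $\cM$ which vanishes near the points above $S$, i.e., a section of $\cF$. Let $\omega$ be the class of this $\cF$-gerbe (see \cite[Chapter IV, \S3.4]{Gir71}).

Pulling back objects along $\varphi$ is compatible with these identifications of automorphisms. Therefore $\varphi^* \omega$ is the class of the gerbe attached to $\varphi^* \cT$ and the pullbacks of the $\lambda_P$. If this class vanishes on $\PP^1 \setminus Z$, the gerbe has an object there.
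\end{proof}

\subsection{Cycle classes} \label{ssec:prelim_2}

Let $n \geq 1$, let $\cM$ be a locally constant sheaf of finite $\ZZ/n\ZZ$-modules on $U$, and set $\cF = j_! \cM$. Let $\pi : V \rightarrow U$ be a finite \'etale surjection such that $\cM$ and $\mu_n$ are constant on $V$. The trace $\pi_* \pi^* \cM \rightarrow \cM$ is onto and $\pi^* \cM$ is a quotient of a power of $\mu_n$. So, after replacing $V$ by a disjoint union of copies of itself, we may fix an exact sequence
$$0 \rightarrow \cR \rightarrow \cE \rightarrow \cF \rightarrow 0, \qquad \cE = j_! \pi_* \mu_n.$$

Let $C \rightarrow \PP^1$ be the smooth compactification of $V$, and let $\Sigma = C \setminus V$, with its reduced structure. For a $\PP^1$-scheme $W$, denote the fibre products over $\PP^1$ by $C_W$, $V_W$, $\Sigma_W$, and set
$$\cG(W) = \ker \big( \mathcal{O}(C_W)^* \rightarrow \mathcal{O}(\Sigma_W)^* \big).$$
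Direct images by finite morphisms are exact. Hence $H^1(W, \cG)$ is the group $\Pic(C_W, \Sigma_W)$ of classes of line bundles on $C_W$ equipped with a trivialization on $\Sigma_W$. Every Cartier divisor on $C_W$ which avoids $\Sigma_W$ has a class in this group.

If $I$ is a proper ideal of a strictly henselian local $k$-algebra, then $1+I$ is uniquely $n$-divisible. It follows that the $n$-th power map on $\cG$ is onto, with kernel $\cE$. Setting $\cG' = \cG / \cR$, we get two exact sequences
\begin{equation} \label{eq:seq1}
0 \rightarrow \cR \rightarrow \cG \rightarrow \cG' \rightarrow 0,
\end{equation}
\begin{equation} \label{eq:seq2}
0 \rightarrow \cF \rightarrow \cG' \rightarrow \cG \rightarrow 0,
\end{equation}
where $\cG' \rightarrow \cG$ is induced by the $n$-th power map. Let
$$c : \Pic(C_W, \Sigma_W) \rightarrow H^2(W, \cF)$$
be the boundary map of \eqref{eq:seq2}. It is functorial in $W$. We call the elements of its image {\it cycle classes}. They are exactly the classes which vanish in $H^2(W, \cG')$.

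\begin{lemma} \label{lem:move}
Let $\varphi : W = \PP^1 \rightarrow \PP^1$ be non-constant and \'etale above $S$, and let $\eta \in H^2(W, \cF)$ be a cycle class. There is a finite set $Z \subset \varphi^{-1}(U)$ of closed points such that $\eta$ vanishes on $W \setminus Z$, and such that each point of $Z$ lifts to a point of $V_W$ with the same residue field.
\end{lemma}

\begin{proof}
The curve $C_W$ is smooth, as $\varphi$ and $C \rightarrow \PP^1$ have disjoint branch loci. Every element of $\Pic(C_W, \Sigma_W)$ is a difference of two elements which have large degree on each geometric component of $C_W$. We may therefore assume $\eta = c(\mathcal{L})$, with $\mathcal{L}$ of this kind.

The sections of $\mathcal{L}$ which restrict to the given trivialization on $\Sigma_W$ form an affine space over $k$. By the Riemann--Roch theorem, vanishing at two distinct geometric points of $V_W$ is a condition of codimension $2$ on this space. The pairs of points with the same image in $W$ form a family of dimension at most $1$. As $k$ is infinite, there is thus such a section, defined over $k$, whose geometric zeros have pairwise distinct images in $W$. Let $D$ be its divisor and $Z$ the image of $D$ in $W$. The map $D(\kb) \rightarrow Z(\kb)$ is a Galois equivariant bijection, so it preserves residue fields. Above $W \setminus Z$, the section trivializes $\mathcal{L}$ compatibly with the trivialization on $\Sigma_W$. Hence $\eta$ vanishes there.
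\end{proof}

\section{Proof of Theorem \ref{thm:1}} \label{sec:proof_1}

In \S\ref{ssec:comb} and \S\ref{ssec:torsor}, we keep the notation of \S\ref{ssec:prelim_2}, assume $0 \in S$ and $\infty \notin S$, and fix a class $\omega \in H^2(\PP^1, \cF)$. Our aim is to turn $\omega$ into a cycle class by a substitution. The field $k$ is not assumed to be torsor-ample before \S\ref{ssec:lg}.

\subsection{A degenerating pencil of substitutions} \label{ssec:comb}

The group $H^2(\PP^1_{\kb}, \cE) = H^2_c(V_{\kb}, \mu_n)$ is generated by the classes of the points of $V_{\kb}$ above $\infty$, since each component of $V_{\kb}$ contains such a point. It maps onto $H^2(\PP^1_{\kb}, \cF)$, since $H^3(\PP^1_{\kb}, \cR) = 0$. Hence there are a finite Galois extension $k_1/k$ and a divisor $D$ on $C_{k_1}$, supported above $\infty$, with
\begin{equation} \label{eq:k1}
\omega = c(D) \quad \text{in } H^2(\PP^1_{k_1}, \cF).
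\end{equation}

Write $k_1 = k(\theta)$ with $\theta \neq 0$, and let $p \in k[T]$ be the minimal polynomial of $\theta$. Choose a separable polynomial $q \in k[T]$ of the same degree, prime to $p$, with $q(0) = 0$. For a parameter $s$, set
$$\varphi_s(T) = s \, \frac{q(T)}{p(T)}.$$
Then $\varphi_s(0) = 0$. Neither $0$ nor $\infty$ is a branch point of $q/p$. So $\varphi_s$ is non-constant and \'etale above $S$ for all $s$ in a non-empty open subset $B$ of $\Spec k[s, s^{-1}]$.

\begin{lemma} \label{lem:comb}
Over $k((s))$, the class $\varphi_s^* \omega$ is a cycle class.
\end{lemma}

\begin{proof}
Let $\cP \subset \PP^1 \times \PP^1 \times \Spec k[[s]]$ be the closed subscheme defined by the bihomogenization of
$$y \, p(T) = s \, q(T).$$
View $\cP$ as a $\PP^1$-scheme through the coordinate $y$. Its generic fibre is the graph of $\varphi_s$. Its special fibre is the union of the line $y=0$ and of the curve $p(T)=0$. The latter is $\PP^1_{k_1}$, with its natural map to $\PP^1$. As $0 \in S$, the sheaf $\cF$ vanishes on the line $y=0$. By proper base change, the restriction
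\begin{equation} \label{eq:pbc}
H^2(\cP, \cF) \rightarrow H^2(\PP^1_{k_1}, \cF)
\end{equation}
is therefore an isomorphism.

The locus $y = \infty$ is a Cartier divisor on $\cP$, isomorphic to $\Spec k_1[[s]]$. Its preimage in $C_{\cP}$ is $V_\infty \times_k \Spec k_1[[s]]$, where $V_\infty$ is the fibre of $V$ at $\infty$. The connected components of this preimage are Cartier divisors which avoid $\Sigma_{\cP}$, and they restrict on $C_{k_1}$ to the closed points above $\infty$. So $D$ extends to a divisor $\mathcal{D}$ on $C_{\cP}$ avoiding $\Sigma_{\cP}$. By \eqref{eq:k1} and \eqref{eq:pbc}, we have $\omega = c(\mathcal{D})$ in $H^2(\cP, \cF)$. Now restrict to the generic fibre.
\end{proof}

\subsection{The obstruction as a torsor} \label{ssec:torsor}

\begin{lemma} \label{lem:torsor}
There is a torsor $Y$ under a semiabelian variety over $k(s)$ with the following properties:

\vspace{0.5mm}

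\noindent
{\rm (1)} $Y(k((s))) \neq \emptyset$ and $Y(\kb(s)) \neq \emptyset$,

\vspace{0.5mm}

\noindent
{\rm (2)} for all but finitely many $s_0 \in k$ with $Y_{s_0}(k) \neq \emptyset$, the class $\varphi_{s_0}^* \omega$ is a cycle class.
\end{lemma}

\begin{proof}
View $W = \PP^1 \times B$ as a $\PP^1$-scheme through $\varphi_s$, and let $f : W \rightarrow B$ be the projection. Direct images are taken on the big \'etale sites. The morphism $C_W \rightarrow B$ is a smooth projective curve. The divisor $\Sigma_W$ is finite \'etale over $B$ and meets every component of every geometric fibre. Hence $f_* \cG = 0$. As $f_* \cF = 0$, we also have $f_* \cG' = 0$.

\vspace{1mm}

\noindent
{\it Step 1: the group.} The sheaf $J = R^1 f_* \cG$ is the Picard functor of $C_W / B$ rigidified along $\Sigma_W$. It is an extension of the relative Picard scheme by a torus (see \cite[\S8.1]{BLR90}). So it is a smooth commutative group scheme, and its identity component $J^0$, which parametrizes line bundles of degree $0$ on each geometric component, is semiabelian. By proper base change, we may shrink $B$ so that the $R^i f_* \cF$ are finite \'etale group schemes. Set $A = R^1 f_* \cG'$. From \eqref{eq:seq2} we get an exact sequence
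$$0 \rightarrow R^1 f_* \cF \rightarrow A \rightarrow J \rightarrow R^2 f_* \cF.$$
Thus $A$ is a group scheme, finite \'etale over an open and closed subgroup of $J$. In particular, the identity component $A^0$ of its generic fibre is a semiabelian variety.

\vspace{1mm}

\noindent
{\it Step 2: the torsor.} Since $f_* \cG' = 0$, the Leray spectral sequence gives, functorially in the $B$-scheme $B'$,
$$A(B') = H^1(W_{B'}, \cG'), \qquad H^1(B', A) = \ker \big( H^2(W_{B'}, \cG') \rightarrow H^0(B', R^2 f_* \cG') \big).$$
By \eqref{eq:k1}, the image of $\omega$ in $H^2(W, \cG')$ vanishes over the \'etale cover $B_{k_1}$ of $B$. It is therefore the class of an $A$-torsor $\cY$ over $B$. If $\Omega$ is a field and $b \in B(\Omega)$, we obtain
\begin{equation} \label{eq:crit}
\cY_b(\Omega) \neq \emptyset \quad \Longleftrightarrow \quad \varphi_b^* \omega \text{ is a cycle class over } \Omega.
\end{equation}
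So the generic fibre $\cY_{k(s)}$ has a $\kb(s)$-point by \eqref{eq:k1}, and a $k((s))$-point by Lemma \ref{lem:comb}. These points may lie on different components, which the next step remedies.

\vspace{1mm}

\noindent
{\it Step 3: every geometric component of $\cY_{k(s)}$ contains a $\kb(s)$-point.} Let $\Omega$ be an algebraic closure of $\kb(s)$. As $\cY(\kb(s)) \neq \emptyset$, it suffices to show $A(\Omega) = A(\kb(s)) + A^0(\Omega)$. Let $x$ be the rational point $T = \theta$ of $W_{\kb(s)}$. It maps to $\infty$ under $\varphi_s$. Hence all points of $C_W$ above $x$ are $\kb(s)$-rational, and the stalk of $\cR$ at $x$ is a trivial Galois module. The sequence \eqref{eq:seq1} gives a commutative diagram with exact rows
$$\begin{array}{ccccccc}
H^1_x(W_{\kb(s)}, \cG) & \rightarrow & H^1_x(W_{\kb(s)}, \cG') & \rightarrow & H^2_x(W_{\kb(s)}, \cR) & \rightarrow & 0 \\
\downarrow & & \downarrow & & \downarrow & & \\
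J(\Omega) & \rightarrow & A(\Omega) & \rightarrow & H^2(W_\Omega, \cR). & &
\end{array}$$
Here we use that $H^2(\mathbb{G}_m)$ with support in a closed point of a smooth curve vanishes.

By purity and the triviality of the Galois action, $H^2_x(W_{\kb(s)}, \cR) = H^2_x(W_\Omega, \cR)$. This group maps onto $H^2(W_\Omega, \cR)$, because $W_\Omega \setminus \{x\}$ is an affine curve. Next, $H^1_x(W_{\kb(s)}, \cG)$ is the group of divisors supported above $x$. It maps onto $J(\Omega)/J^0(\Omega)$, because each geometric component of the curve has a point above $x$. Consequently, every element of $A(\Omega)$ is the sum of an element coming from $H^1_x(W_{\kb(s)}, \cG')$ and an element coming from $J^0(\Omega)$. The first lies in $A(\kb(s))$ and the second in $A^0(\Omega)$.

\vspace{1mm}

\noindent
{\it Step 4: conclusion.} Consider a geometric component of $\cY_{k(s)}$ which contains a $k((s))$-point. It is stable under a decomposition group at $s=0$, and such a group maps onto $\Gal(\kb/k)$. By Step 3, it is also stable under $\Gal(\Omega/\kb(s))$. So it is defined over $k(s)$, and is a torsor $Y$ under $A^0$. Property (1) holds by construction and Step 3. The inclusion $Y \rightarrow \cY_{k(s)}$ spreads out over a non-empty open subset of $B$, so (2) follows from \eqref{eq:crit}.
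\end{proof}

\subsection{A local--global principle} \label{ssec:lg}

\begin{theorem} \label{thm:lg}
Let $k$ be torsor-ample, and let $G \rightarrow Q$ be an epimorphism of finite groups whose kernel $N$ is almost supersolvable in $G$. Let $S$ be a finite set of closed points of $\PP^1$ containing $0$, let $\cT$ be a $Q$-torsor over $U = \PP^1 \setminus S$ and, for each $P \in S$, let $\lambda_P$ be a lift of $\cT$ over $K_P$. Then there are a non-constant $\varphi \in k(T)$, \'etale above $S$ and with $\varphi(0)=0$, and a lift of $\varphi^* \cT$ over $k(T)$ which agrees with $(\lambda_P)$.
\end{theorem}

\begin{proof}
We use induction on the length $r$ of the chain \eqref{eq:chain}. After a change of coordinate fixing $0$, we may assume $\infty \notin S$. Set $N' = 1$ if $r=0$ and $N' = N_1$ otherwise. Set $G' = G/N'$ and $M = N/N'$. The group $M$ is abelian.

Apply Lemma \ref{lem:obs} to $G' \rightarrow Q$ and the lifts $\lambda_P/N'$. This gives a sheaf $\cF$ and a class $\omega$. In \S\ref{ssec:prelim_2}, take $n = |G|$ and take for $V$ a cover which trivializes both $\cT$ and $\mu_n$. Since $k$ is torsor-ample, Lemma \ref{lem:torsor} yields $s_0 \in B(k)$ such that $\psi = \varphi_{s_0}$ turns $\omega$ into a cycle class. Let $Z$ be the set attached to $\psi^* \omega$ by Lemma \ref{lem:move}, and set $S' = \psi^{-1}(S) \cup Z$. By Lemma \ref{lem:obs}, the torsor $\psi^* \cT$ lifts to a $G'$-torsor $\cT'$ over $\PP^1 \setminus S'$ which agrees with $(\lambda_P/N')$. If $r = 0$, we are done.

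Assume $r > 0$, so that $M$ is cyclic. We claim that $\cT'$ lifts to a $G$-torsor over $K_{P'}$ for each $P' \in S'$. If $P'$ lies above $P \in S$, we take the pullback of $\lambda_P$. Now let $P' \in Z$. By Lemma \ref{lem:move} and Hensel's lemma, the pullback of $V$ has a $K_{P'}$-point. So $K_{P'}$ contains the $n$-th roots of unity and $\psi^* \cT$ is trivial over $K_{P'}$. Hence $\cT'$ is given over $K_{P'}$ by a homomorphism $\chi$ from the absolute Galois group of $K_{P'}$ to $M$. Let $g \in G$ map to a generator of $M$. By Kummer theory, $\chi$ lifts to a homomorphism with values in $\langle g \rangle$. This proves the claim.

We have $0 \in S'$. Apply the induction hypothesis to $G \rightarrow G'$, to $S'$, to $\cT'$, and to these local lifts. If $\psi'$ is the resulting rational function, then $\varphi = \psi \circ \psi'$ has the required properties.
\end{proof}

\begin{remark}
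The cyclicity of $M$ is only used at the points of $Z$. For a chief factor $M$ of higher rank, the decomposition group of $\cT'$ at such a point may be a non-cyclic subgroup of $M$, and there may be no local lift. This is why the argument does not reach all solvable groups.
\end{remark}

\subsection{End of the proof of Theorem \ref{thm:1}} \label{ssec:end}

We treat both parts together. In (1), set $N=G$ and $L=k$, and let $\alpha : \Gal(\kb/k) \rightarrow G$ be given by $F/k$. In (2), let $\alpha$ be given by the inclusion of $\Gal(L/k)$ in $G$. Set $Q = G/N = \Gal(L/k)$, and let $\cT$ be the constant $Q$-torsor defined by $L$.

Choose distinct closed points $P_g \neq 0$ of $\PP^1$, indexed by $g \in N$, whose residue fields contain $L$ and the $|G|$-th roots of unity. Let $S$ consist of $0$ and the $P_g$. Let $\lambda_0$ be the constant lift defined by $\alpha$. Over $K_{P_g}$, the torsor $\cT$ is trivial. Let $\lambda_{P_g}$ be the lift defined by a totally ramified Kummer extension with group $\langle g \rangle$. Theorem \ref{thm:lg} gives a function $\varphi$ and a lift of $\varphi^* \cT = \cT$, that is, a homomorphism
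$$\rho : \Gal(\overline{k(T)}/k(T)) \rightarrow G$$
whose composition with $G \rightarrow Q$ is restriction to $L$.

Let $I$ be the image of $\rho$ and $I_0$ the image of $\Gal(\overline{k(T)}/\kb(T))$. Then $G = IN$, and $I_0$ is a normal subgroup of $I$ contained in $N$. As $\varphi$ is \'etale above $P_g$, the inertia groups of $\rho$ at the points above $P_g$ are conjugate to $\langle g \rangle$. So $I_0$ contains a $G$-conjugate of each $g \in N$. Since $G = IN$ and $I$ normalizes $I_0$, it even contains an $N$-conjugate of $g$. A proper subgroup of a finite group misses some conjugacy class. Hence $I_0 = N$ and $I = G$.

The fixed field $E$ of $\ker \rho$ is thus Galois over $k(T)$ with group $G$, and $E \cap \kb = L$. Finally, $\varphi(0) = 0$, so the restriction of $\rho$ to the decomposition group at $0$ is conjugate to $\alpha$. Therefore $E/k(T)$ is unramified at $0$ and, in (1), its specialization there is $F/k$. \qed

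\section{Proof of Theorem \ref{thm:2}} \label{sec:proof_2}

Let $Y$ be a torsor under a semiabelian variety $A$ over $k(s)$, with points over $k((s))$ and over $\kb(s)$. In both cases, we must find infinitely many $s_0 \in k$ with $Y_{s_0}(k) \neq \emptyset$.

\subsection{Meromorphic functions} \label{ssec:mero}

Let $k$ be the field of meromorphic functions on a connected non-compact Riemann surface $R$. For $x \in R$, let $k_x \supset k$ be the field of germs of meromorphic functions at $x$. It is a henselian discretely valued field. The next lemma is an instance of the Oka principle; the argument goes back to Kodaira's work on elliptic surfaces.

\begin{lemma} \label{lem:oka}
Let $Y_0$ be a torsor under a semiabelian variety $A_0$ over $k$. If $Y_0(k_x) \neq \emptyset$ for all $x \in R$, then $Y_0(k) \neq \emptyset$.
\end{lemma}

\begin{proof}
We use sheaves for the usual topology of $R$. Let $\cA$ be the sheaf of points of $A_0$ with meromorphic coordinates. The analogous sheaf for $Y_0$ has non-empty stalks, so it is an $\cA$-torsor, and its set of global sections is $Y_0(k)$. It thus suffices to prove $H^1(R, \cA) = 0$.

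As $A_0$ is defined by finitely many functions, there is a closed discrete set $\Delta \subset R$ outside which it yields a holomorphic family of semiabelian varieties of constant toric rank. For $x \in \Delta$, the identity component of the N\'eron lft-model of $A_0$ over the valuation ring of $k_x$ (see \cite[\S10.2]{BLR90}) is of finite type, so it spreads out to a disc around $x$. Gluing, we get a holomorphic family of connected commutative complex Lie groups over $R$. Let $\cA^0 \subset \cA$ be its sheaf of holomorphic sections. All local sections of $\cA/\cA^0$ have discrete support, so this quotient is a fine sheaf. We are reduced to proving $H^1(R, \cA^0) = 0$.

The fibrewise exponential gives an exact sequence
$$0 \rightarrow \Lambda \rightarrow \mathcal{V} \rightarrow \cA^0 \rightarrow 0,$$
where $\mathcal{V}$ is a holomorphic vector bundle and $\Lambda$ is locally constant outside $\Delta$. We have $H^1(R, \mathcal{V}) = 0$, since $R$ is Stein. Let $R'$ be obtained from $R$ by removing a locally finite family of small open discs around the points of $\Delta$, with disjoint closures. Then $H^2(R, \Lambda)$ is a quotient of $H^2(R', \partial R'; \Lambda)$. By Poincar\'e--Lefschetz duality, the latter is the Borel--Moore homology of $R'$ in degree $0$ with coefficients in $\Lambda$. It vanishes because $R'$ is connected and non-compact. Hence $H^1(R, \cA^0) = 0$.
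\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:2}{\rm (1)}]
Let $k_1/k$ be a finite extension with $Y(k_1(s)) \neq \emptyset$. Then $Y_{s_0}(k_1) \neq \emptyset$ for all but finitely many $s_0 \in k$. Outside a closed discrete set $\Delta \subset R$, the minimal polynomial of a primitive element of $k_1/k$ has holomorphic coefficients and non-vanishing discriminant. So $k_1$ embeds into $k_x$ over $k$ for $x \notin \Delta$.

Since $Y$ is smooth and has a $k((s))$-point, it has a point over the henselization of $k(s)$ at $s=0$. So there is an \'etale morphism $h : B' \rightarrow \mathbb{A}^1_k$, with $B'$ connected and having a $k$-point above $0$, such that $Y(k(B')) \neq \emptyset$. Let $x \in \Delta$. By the implicit function theorem over $k_x$, there is $m_x \geq 0$ such that $h(B'(k_x))$ contains all germs vanishing to order at least $m_x$.

By the Weierstrass theorem \cite[\S26]{For81}, there is a non-zero holomorphic function on $R$ which vanishes to order at least $m_x$ at each $x \in \Delta$. Let $s_0$ run through its constant multiples. We discard the finitely many at which the chosen points of $Y$ over $k_1(s)$ and $k(B')$ do not specialize. For each remaining $s_0$, the torsor $Y_{s_0}$ has a $k_x$-point for every $x \in R$. By Lemma \ref{lem:oka}, it has a $k$-point.
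\end{proof}

\begin{remark} \label{rk:picard}
For $R = \CC$, the field $k$ is not ample. Indeed, let $z$ be the coordinate on $\CC$ and $g \in \CC[u]$ a separable polynomial of degree $5$. A $k$-point of the smooth curve $v^2 = z\, g(u)$ gives, after setting $z = w^2$, a holomorphic map from $\CC$ to a compact Riemann surface of genus $2$. By Picard's theorem, $u$ is constant. As $z$ is not a square in $k$, we get $g(u) = 0$. So the curve has exactly five $k$-points.
\end{remark}

\subsection{Semiabelian pencils} \label{ssec:special}

\begin{proof}[Proof of Theorem \ref{thm:2}{\rm (2)}]
Let $A'$ be the quotient of $A$ by its maximal torus. We refer to \cite{Con06} for Chow's image and trace and for the Lang--N\'eron theorem.

First, we reduce to the case where $A'$ has no non-zero constant isogeny factor over $\kb(s)$. Let $I$ be the $k(s)/k$-image of $A'$. The map $A \rightarrow I_{k(s)}$ is onto. Its kernel $A_1$ is a semiabelian variety whose abelian quotient has no such factor. Moreover, there is $m \geq 1$ such that, for every field $\Omega \supset k(s)$,
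\begin{equation} \label{eq:m}
\text{the image of } A(\Omega) \rightarrow I(\Omega) \text{ contains } m I(\Omega).
\end{equation}
This follows from Poincar\'e's reducibility theorem, and from the fact that $H^1$ of a torus is killed by the degree of a splitting field.

The $I$-torsor $Y/A_1$ has a $\kb(s)$-point, and $I(\kb(s)) = I(\kb)$. So it comes from an $I$-torsor $Y'$ over $k$. A point $y \in Y(k((s)))$ maps to a $k[[s]]$-point of $Y'$; let $y' \in Y'(k)$ be its reduction. The kernel of $I(k[[s]]) \rightarrow I(k)$ is divisible. By \eqref{eq:m}, we may therefore translate $y$ so that it maps to the constant point $y'$. In the same way, as $I(\kb)$ is divisible, some $\kb(s)$-point of $Y$ maps to $y'$. We may now replace $A$ by $A_1$, and $Y$ by its fibre above $y'$.

Spread $Y$ out to a torsor $\cY$ under a semiabelian scheme over a sufficiently small non-empty open subset $B$ of $\mathbb{A}^1_k$. Let $X$ be a smooth projective compactification of $\cY$. The $\kb(s)$-point identifies $\cY_{\kb}$ with a semiabelian scheme, so $X$ is a semiabelian pencil. The $k((s))$-point extends to a $k[[s]]$-point of $X$, which gives a point $x \in X(k)$.

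We claim that $\pi_1(X_{\kb})$ is finite. It is a quotient of $\pi_1(\cY_{\kb})$. The latter group is generated by the Tate module of the geometric generic fibre, whose image is normal, and by the fundamental group of the zero section. The zero section and the cocharacters of the maximal torus extend to maps from the projective line to $X$, so they contribute nothing to $\pi_1(X_{\kb})$. Hence $\pi_1(X_{\kb})$ is a quotient of the coinvariants of $\pi_1(B_{\kb})$ on the Tate module of $A'$. These coinvariants are dual to the group of $\kb(s)$-rational torsion points of the dual of $A'$. By the reduction above and the Lang--N\'eron theorem, this group is finite.

The point $x$ allows us to descend the universal cover of $X_{\kb}$ to a finite \'etale cover $\widetilde{X} \rightarrow X$ with a $k$-point above $x$. Over $\kb(s)$, this cover restricts to an \'etale cover of $A$. That cover is geometrically connected, since the Tate module maps onto $\pi_1(X_{\kb})$, and it has a rational point above the origin. It is thus an isogeny of semiabelian varieties. So $\widetilde{X}$ is a geometrically simply connected semiabelian pencil with a $k$-point. By assumption, $\widetilde{X}(k)$ is Zariski dense. Then so is $\cY(k)$, and its image in $B(k)$ is infinite.
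\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
If $k$ is torsor-ample, then (a) follows from Theorem \ref{thm:1}(1); take $F=k$ for the first assertion. Otherwise, Theorem \ref{thm:2}(2) gives a geometrically simply connected semiabelian pencil $X$ with a point $x \in X(k)$, such that $X(k)$ lies in a proper closed subset $X_1$ of $X$. Let $v$ be an archimedean place of $k$. Choose $x_v \in X(k_v) \setminus X_1(k_v)$ in the connected component of $x$. The adelic point equal to $x_v$ at $v$ and to $x$ elsewhere lies in the Brauer--Manin set, because the evaluation of a Brauer class is locally constant on $X(k_v)$. It does not lie in the closure of $X(k)$.
\end{proof}

\end{document}
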